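\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\PSL}{PSL}

\title[Branch groups and bounded generation]{A counting proof that branch groups are not boundedly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 20E08; Secondary 20E26}
\keywords{branch group, bounded generation, direct power, polynomial index growth}

\begin{document}

\begin{abstract}
Kionke and Schesler proved that no branch group is boundedly generated.
We give a short proof that starts from the definitions and compares the order of a finite quotient with its exponent.
It shows more generally that a product of $n$ cyclic groups cannot be virtually the $k$-th direct power of an infinite residually finite group if $k>n$.
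We also shorten the proof of their lower bound for the dimension of matrices that commute except in prescribed pairs.
\end{abstract}
\maketitle

\section*{Introduction}

A group $G$ is \emph{boundedly generated} if it is a product
$G=\langle g_1\rangle\langle g_2\rangle\cdots\langle g_n\rangle$
of finitely many cyclic subgroups.
This property passes to quotients, so every infinite boundedly generated group maps onto one that is \emph{just-infinite}, that is, infinite with only finite proper quotients.
The work of Wilson~\cite{Wilson71} reduces the study of just-infinite groups to simple groups, hereditarily just-infinite groups, and branch groups.
Bounded generation occurs in the first class by a construction of Muranov~\cite{Muranov05}, and in the second by the theorem of Carter and Keller~\cite{CarterKeller83}, which applies to $\PSL_3(\Z)$.
Bartholdi, Grigorchuk, and \v{S}uni\'{k}~\cite[Question 12]{BGS} asked about the third class.
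Kionke and Schesler~\cite[Theorem 1]{KS} settled the question for all branch groups, just-infinite or not.
The aim of this note is an elementary proof of their theorem.

\begin{theorem}[Kionke--Schesler]\label{thm:branch}
No branch group is boundedly generated.
\end{theorem}

The proof in~\cite{KS}, which is the only earlier one we know of, rests on four theorems.
By the structure theory of Pyber and Segal~\cite{PyberSegal07}, a boundedly generated branch group would have an infinite linear quotient.
This quotient is proper because branch groups are not linear, see Ab\'{e}rt~\cite{Abert06}, and so it is virtually abelian by a result of Delzant and Grigorchuk~\cite{DelzantGrigorchuk08}.
The direct powers of finite index in a branch group then yield subgroups whose abelianizations have unbounded torsion-free rank, in conflict with a theorem of Shusterman~\cite{Shusterman16}.

We keep the idea of looking at a direct power with many factors, but need none of these four results.
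Theorem~\ref{thm:branch} is an immediate consequence of the following bound, which we prove by counting cosets.

\begin{theorem}\label{thm:powers}
Let $G$ be a group that is a product of $n$ cyclic subgroups, and let $L$ be an infinite residually finite group.
If $G$ has a subgroup of finite index isomorphic to the direct power $L^k$, then $k\leq n$.
\end{theorem}

The bound is attained by $G=\Z^n$.
The assumption that $L$ is infinite is needed.
Indeed, the affine group $\F_{2^k}\rtimes\F_{2^k}^{\times}$ contains $(\Z/2\Z)^k$, and it equals $C\langle t\rangle C$, where $C=\F_{2^k}^{\times}$ is cyclic and $t$ is a non-trivial translation.

Bounded generation enters only through a well-known observation: a group of exponent $e$ that is a product of $n$ cyclic subgroups has at most $e^n$ elements.
This is why boundedly generated groups have \emph{polynomial index growth}, which means that the orders of their finite quotients are bounded by a fixed power of the exponents; see~\cite{BPM00,PyberSegal07}.
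We play this against the fact that passing from a finite group $F$ to $F^k$ raises the order to the $k$-th power and leaves the exponent unchanged.

In the same paper Kionke and Schesler answered a question of Ab\'{e}rt~\cite[Question 4]{Abert06}, which arose from his work on non-linearity, with the following result~\cite[Theorem 2]{KS}.
It plays no role in our proof of Theorem~\ref{thm:branch}, but it too has a shorter proof, which we give in Section~\ref{sec:matrices}.

\begin{theorem}[Kionke--Schesler]\label{thm:matrices}
Let $a_1,b_1,\dots,a_n,b_n$ be square matrices of size $r\geq 1$ over a field $K$.
Assume that $a_ib_i\neq b_ia_i$ for every $i$, and that $a_i$ and $b_i$ both commute with $a_j$ and $b_j$ whenever $i\neq j$.
Then $r\geq n+1$.
\end{theorem}

In particular, a faithful representation of a direct product of $n$ non-abelian groups has dimension at least $n+1$.
We refer to~\cite{KS} for the sharpness of this bound and for the bound $2n$ in the case of non-solvable factors, which we do not revisit.

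\section{Direct powers obstruct bounded generation}\label{sec:branch}

We work with the same algebraic notion of a branch group as~\cite{KS}, which goes back to~\cite[Definition 1.1]{BGS}.

\begin{definition}
A group $G$ is a \emph{branch group} if there are subgroups $G=H_0\geq H_1\geq\cdots$ and integers $1=k_0<k_1<\cdots$, each dividing the next, with the following properties.
\begin{enumerate}
\item The $H_i$ are normal subgroups of finite index in $G$, and $\bigcap_i H_i=1$.
\item Each $H_i$ is the direct product of $k_i$ pairwise isomorphic non-trivial subgroups, called its factors.
\item Each factor of $H_i$ contains $k_{i+1}/k_i$ of the factors of $H_{i+1}$.
\item Conjugation in $G$ permutes the factors of each $H_i$ transitively.
\end{enumerate}
\end{definition}

The non-triviality of the factors is implicit in~\cite{KS}; without it every finite group would qualify.
For a branch group of automorphisms of a rooted tree, one takes $H_i$ to be the rigid stabilizer of the $i$-th level.
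Only (1) and (2) will be used.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $H\cong L^k$ be a subgroup of finite index in $G$ and put $d=[G:H]!$.
For every $g\in G$ the index of $\langle g\rangle\cap H$ in $\langle g\rangle$ is at most $[G:H]$, so $g^d\in H$.

Let $F$ be a finite quotient of $L$, of order $q$ say, and let $M$ be the kernel of the induced epimorphism $H\to F^k$.
The $q$-th power of every element of $F^k$ is trivial, so $g^{dq}\in M$ for all $g\in G$.
Hence $M$ contains the normal subgroup
\[
  N=\langle\, g^{dq} \mid g\in G \,\rangle
\]
of $G$.
The group $G/N$ is a product of $n$ cyclic subgroups, each of order at most $dq$.
Therefore
\begin{equation}\label{eq:count}
  q^k=[H:M]\leq [G:N]\leq d^n q^n. \tag{$*$}
\end{equation}
Since $L$ is infinite and residually finite, $q$ can be taken arbitrarily large, while $d$ does not depend on $F$.
Thus $k\leq n$.
\end{proof}

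\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Let $G$ be a branch group.
It is residually finite by (1), and it is infinite because (2) gives $|G|\geq 2^{k_i}$ for all $i$.
Hence each finite index subgroup $H_i$ is infinite and residually finite.
By (2) we have $H_i\cong L_i^{k_i}$ for a factor $L_i$ of $H_i$, which is then infinite and residually finite as well.
If $G$ were a product of $n$ cyclic subgroups, Theorem~\ref{thm:powers} would give $k_i\leq n$ for all $i$.
This is impossible, since $k_i\to\infty$.
\end{proof}

\begin{remark}
The same count shows that no branch group, finitely generated or not, has polynomial index growth.
In Theorem~\ref{thm:powers}, replace the assumption on cyclic subgroups by the weaker one that $|Q|\leq\exp(Q)^n$ for every finite quotient $Q$ of $G$.
The normal core $M_0$ of $M$ in $G$ has finite index and contains $N$, so $G/M_0$ is a finite group of exponent dividing $dq$.
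Hence~\eqref{eq:count} holds with $M_0$ in place of $N$, and again $k\leq n$.
\end{remark}

\section{A lower bound for non-commuting pairs of matrices}\label{sec:matrices}

Our first step, the choice of a vector on which no commutator $a_ib_i-b_ia_i$ vanishes, is taken from the proof in~\cite{KS}, which in turn draws on~\cite{Abert06} and~\cite{CaglieroRojas09}.
That proof goes on to construct an alternating form and to estimate the dimension of an isotropic subspace.
Instead, we pick $n+1$ linearly independent vectors one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
The hypotheses survive a field extension, so let $K$ be infinite.
Then $K^r$ is not a finite union of proper subspaces, and there is a non-zero $v\in K^r$ with $a_ib_iv\neq b_ia_iv$ for all $i$.
It suffices to find $c_i\in\{a_i,b_i\}$ such that $v,c_1v,\dots,c_nv$ are linearly independent.

Let $1\leq i\leq n$ and suppose that $c_1,\dots,c_{i-1}$ have been chosen with $v,c_1v,\dots,c_{i-1}v$ linearly independent.
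Let $A$ be the linear span of $c_1,\dots,c_{i-1}$ and the identity matrix.
The elements of $A$ commute with each other and with $a_i$ and $b_i$.
If we had $a_iv=xv$ and $b_iv=yv$ for some $x,y\in A$, then
\[
  a_ib_iv=a_iyv=ya_iv=yxv=xyv=xb_iv=b_ixv=b_ia_iv,
\]
contrary to the choice of $v$.
So we can choose $c_i\in\{a_i,b_i\}$ such that $c_iv$ lies outside $Av$, which is the span of $v,c_1v,\dots,c_{i-1}v$.
This completes the induction.
\end{proof}

\end{document}
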